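\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dalg}{\partial_{\rm alg}}
\title{\textbf{Real Rank Geometry Beyond Two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
We locate the algebraic boundary of the real rank $r$ locus of a projective variety, for every $r$, allowing the variety to be singular or defective. Apart from self-intersections of the secant variety, each boundary hypersurface is ruled by $(r-1)$-planes, called edges, along which its tangent space is constant. This extends and corrects the rank two theorem of Seigal and Sturmfels. For sufficiently ample embeddings of smooth varieties, the boundary is irreducible if the dimension is at most three or $r \leq 11$. For tensors of large format, the number of components grows at least linearly in $r$.
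\end{abstract}

\section{Introduction}

A real tensor can have a short decomposition over $\CC$ and none of the same length over $\RR$. Detecting this requires inequalities, and the first step towards them is to find the hypersurfaces along which real decompositions disappear. We study these hypersurfaces for all ranks and for arbitrary real projective varieties.

The basic example is a pair $(A,B)$ of real $r \times r$-matrices, viewed as a $2 \times r \times r$-tensor. A general pair has complex rank $r$. Its real rank is $r$ precisely when the binary form $\det(\lambda A + \mu B)$ has $r$ real roots. The real decomposition is lost when two of its summands collide and become complex conjugate.

Let $X \subset \PP^N$ be an irreducible variety, defined over $\RR$, with Zariski dense real points. We write $\sigma_r(X)$ for its $r$th secant variety. The {\em real rank $r$ locus} $\rho_r(X)$ is the Euclidean closure of the union of the real spans of $r$ points of $X_\RR$. Its boundary $\partial \rho_r(X)$ is taken inside $\sigma_r(X)_\RR$, and the Zariski closure of that boundary is $\dalg \rho_r(X)$. This is a proper subvariety of $\sigma_r(X)$. Its components of codimension one will be called {\em walls}. The collision of two summands takes place on the {\em tangential join} $\tau_r(X)$, which is the join of the tangential variety $\tau(X)$ with $r-2$ copies of $X$.

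The main theorem of Seigal and Sturmfels \cite[Theorem 2.1]{SS} concerns $r=2$ and non-defective $X$. It asserts that
\begin{equation} \label{eq:SS}
\dalg \rho_2(X) \,\subseteq\, \tau(X) \cup \epsilon(X),
\end{equation}
where the edge variety $\epsilon(X)$ is swept out by lines joining two smooth points whose tangent spaces meet. For Segre and Veronese varieties of order at least three they deduce that $\dalg \rho_2(X) = \tau(X)$ \cite[Theorem 4.3]{SS}. Outside this setting, the results known to us treat particular varieties. Blekherman and Sinn \cite{BS} showed that the walls of a plane curve are flex lines. Micha{\l}ek, Moon, Sturmfels and Ventura \cite{MMSV} studied ternary forms and proposed $\tau_r(X)$ as a wall in the generic rank. Ventura \cite{Ven} identified it as the whole boundary in the example above. Brambilla and Staglian\`o \cite{BrS} showed that the walls between the typical ranks of binary forms are dual to coincident root loci.

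The obvious generalization of (\ref{eq:SS}) fails already for $r=3$. The smooth curve
\begin{equation} \label{eq:sextic}
(u_0 : \cdots : u_5) \,=\, (1 : t-t^6 : t^2 : t^3 : t^4 : t^5)
\end{equation}
has the hyperplane $u_4 = 0$ as a wall. This hyperplane differs from $\tau_3(X)$, and it contains only two points of the curve. A general theorem therefore needs a wider notion of edge.

Our contributions are as follows. Section \ref{sec:var} supplies that notion and proves Theorem \ref{thm:main}, which has no hypothesis on the rank, the defect or the singularities. It includes a version of Terracini's Lemma for walls. Section \ref{sec:curves} treats rational curves. Two of its examples show that (\ref{eq:SS}) itself needs amending, at cusps of $X$ and at self-intersections of the secant variety. Section \ref{sec:join} gives a range in which the rank two picture persists (Theorem \ref{thm:tame}). Section \ref{sec:tensors} shows that it breaks down for tensors of large rank. These have many walls, at which more than two summands collide (Theorem \ref{thm:tensors}).

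\section{Projective Varieties} \label{sec:var}

Let $X$ be as above, of dimension $n$ and spanning $\PP^N$. Fix $2 \leq r \leq N+1$ and put $m = \dim \sigma_r(X)+1$. A hat denotes the affine cone, and $\asymp$ denotes equality up to bounded positive factors.

If $X$ is smooth, let $M = X$. In general, let $M$ be the disjoint union of real resolutions of $X$, of its singular locus, of the singular locus of that, and so on. The map $\pi: M \to X$ is surjective on complex points and on real points. Cover $M$ by finitely many relatively compact holomorphic charts, each with a lift $\hat \pi$ of $\pi$ to $\CC^{N+1} \backslash \{0\}$. For $\bp = (p_1,\ldots,p_r) \in M^r$, let $E(\bp)$ be the matrix with columns $\hat \pi(p_i)$. The {\em Terracini matrix} $J(\bp)$ has these columns together with all their first partial derivatives. Its column space is the image of the differential of a map into $\hat \sigma_r(X)$, so its rank is at most $m$. We set
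$$ \begin{matrix}
\delta(\bp) & = & \hbox{the $r$th largest singular value of $E(\bp)$}, \\
\theta(\bp) & = & \hbox{the $m$th largest singular value of $J(\bp)$}.
\end{matrix} $$
Here $\theta(\bp) = 0$ if $J(\bp)$ has rank less than $m$. Changing charts alters $\delta$ and $\theta$ by bounded factors, and it preserves the ideals of minors of $E$ and $J$.

An {\em edge} is an $(r-1)$-plane that is the limit of the spans $\langle \pi(p_1),\ldots,\pi(p_r) \rangle$ along a sequence of tuples $\bp$ with
\begin{equation} \label{eq:edge}
\delta(\bp) > 0 \qquad \hbox{and} \qquad \theta(\bp)/\delta(\bp) \to 0.
\end{equation}
The {\em edge variety} $\epsilon_r(X)$ is the union of all edges. The span of a tuple with $\theta = 0 < \delta$ is an {\em ordinary edge}, and $\epsilon_r^\circ(X)$ denotes the closure of the union of these. For smooth non-defective $X$, the variety $\epsilon^\circ_2(X)$ is the one called $\epsilon(X)$ in (\ref{eq:SS}).

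Let $\beta_r(X)$ be the Zariski closure of the set of points where $\sigma_r(X)$ has more than one analytic branch. It is empty when $\sigma_r(X)$ is normal. Finally, a linear form $f$ is {\em singular along} a subscheme $Z \subset M$ if $f \circ \hat \pi$ and its first partial derivatives lie in the ideal of $Z$.

\begin{theorem} \label{thm:main}
The edge variety is a proper Zariski closed subset of $\sigma_r(X)$, and the following statements hold.
\begin{itemize}
\item[(a)] Every wall is a component of $\epsilon_r(X)$ or of $\beta_r(X)$. More precisely,
$$ \begin{array}{ll}
\dalg \rho_r(X) \,\subseteq\, \epsilon_r(X) & \hbox{if } \sigma_r(X) = \PP^N, \\
\dalg \rho_r(X) \,\subseteq\, \epsilon_r(X) \cup \beta_r(X) \cup \sigma_{r-1}(X) & \hbox{otherwise.}
\end{array} $$
\item[(b)] Let $Y$ be a component of $\epsilon_r(X)$ of codimension one in $\sigma_r(X)$. A general point $u \in Y$ lies on an edge $\Lambda \subseteq Y$ along which the tangent space of $Y$ is constant. Hence the dual variety of $Y$ has codimension at least $r$.
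\item[(c)] For such $u$ there is a smoothable scheme $Z \subset M$ of length $r$ such that every linear form vanishing on $T_u Y$ is singular along $Z$.
\item[(d)] If the smooth real points are dense in $X_\RR$ in the Euclidean topology, then each component of $\dalg \rho_r(X)$ is a wall or lies in the singular locus of $\sigma_r(X)$.
\end{itemize}
\end{theorem}

\begin{remark}
The first case of (a) covers the boundaries between all typical ranks. Which components of $\epsilon_r(X)$ are walls depends on the real geometry, as it does for space curves \cite[Proposition 3.2]{SS}. When $m = r(n+1)$, the number $1/\theta$ is, up to bounded factors, the condition number of Breiding and Vannieuwenhoven \cite{BV}. Condition (\ref{eq:edge}) and the minimization in Lemma \ref{lem:min} are modeled on the asymptotic critical values of \cite{KOS, Rab}.
\end{remark}

The proof rests on three lemmas. By the singular value decomposition, each $\bp$ admits a space $K(\bp)$ of linear forms, of dimension $N+2-m$, on which $\| f J(\bp) \| \leq \theta(\bp) \|f\|$.

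\begin{lemma} \label{lem:scheme}
Suppose that, along a sequence satisfying (\ref{eq:edge}), the spaces $K(\bp)$ converge to $K$ and the sets $\{p_1,\ldots,p_r\}$ converge to $Z$ in the Hilbert scheme of $M$. Then every $f \in K$ is singular along $Z$.
\end{lemma}

\begin{proof}
We work in disjoint charts around the points of $Z$. Choose $f_\bp \in K(\bp)$ converging to $f$. Let $g$ be $f \circ \hat \pi$ or, in each chart, one of its partial derivatives, and form $g_\bp$ from $f_\bp$ in the same way. Then $g_\bp(p_i) = O(\theta)$. There are linear forms $\ell_i$ of norm $O(1/\delta)$ with $\ell_i(\hat \pi(p_j))$ equal to $1$ for $i=j$ and to $0$ otherwise. The function
$$ g_\bp \,-\, \sum_{i=1}^r g_\bp(p_i) \, \ell_i \circ \hat \pi $$
vanishes at $p_1,\ldots,p_r$. By (\ref{eq:edge}) it converges uniformly to $g$. Hence $g$ lies in the ideal of $Z$.
\end{proof}

\begin{lemma} \label{lem:terracini}
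The set $\epsilon_r(X)$ is Zariski closed of dimension less than $\dim \sigma_r(X)$, and parts (b) and (c) of Theorem \ref{thm:main} hold.
\end{lemma}

\begin{proof}
Consider a connected component of $M^r$ on which $\delta$ is not identically zero. Choose a smooth projective birational model $C$ over it, on which the span is a morphism to the Grassmannian and all non-zero ideals of minors of $E$ and $J$ are invertible.

If $\theta$ vanishes identically, put $D = C$. Otherwise, recall that the product of the $k$ largest singular values of a matrix is comparable to the norm of its vector of $k \times k$-minors. Thus $\theta/\delta \asymp |h|$ locally on $C$, where $h$ is a local equation of a divisor. Let $D$ be the support of the positive part of that divisor. Since $\theta/\delta$ is continuous in each chart where $\delta > 0$, a sequence satisfying (\ref{eq:edge}) can be moved into any dense open set. Hence the edges arising from $C$ are exactly the planes parametrized by $D$. This shows that $\epsilon_r(X)$ is Zariski closed.

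Suppose $D \neq C$. Near a general point of a component of $D$, take coordinates $(w,s)$ with $D = \{s=0\}$. There we have $\delta \asymp |s|^k$ and $\theta \asymp |s|^l$ with $l > k \geq 0$. Let $v(w,s)$ be a holomorphic vector in the plane parametrized by $(w,s)$. For $s \neq 0$ we write $v = \sum c_i \hat \pi(p_i)$. Then $c_i = O(|s|^{-k})$, so $s^k c_i$ is holomorphic and $\partial_w c_i = O(|s|^{-k})$ as well. Therefore $v$ and $\partial_w v$ are combinations of the columns of $J$ with coefficients $O(|s|^{-k})$. For unit vectors $f \in K(\bp)$ we obtain
$$ f(v) = O(|s|^{l-k}) \qquad \hbox{and} \qquad f(\partial_w v) = O(|s|^{l-k}). $$
Fix $w$ and let $s \to 0$ along a sequence for which the limits $K$ and $Z$ of Lemma \ref{lem:scheme} exist. Then $K$ annihilates $v(w,0)$ and $\partial_w v(w,0)$ for all $v$. When $D = C$, the same holds at a general point with $K = K(\bp)$ and $Z = \{p_1,\ldots,p_r\}$, because $K$ annihilates $J(\bp)$.

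Now consider the map to $\CC^{N+1}$ from the tautological bundle over this component of $D$. At every point of the fiber over $w$, its differential has image in $K^\perp$, which has dimension $m-1$. This gives the dimension bound. If the image $Y$ attains the bound, then $K^\perp$ is the tangent space of $\hat Y$ at all general points of that fiber. This proves (b), and Lemma \ref{lem:scheme} gives~(c).
\end{proof}

Let $\hat M$ be the manifold of pairs $(p,x)$, where $p \in M$ and $x$ is a vector on the line $\pi(p)$. We write $\Sigma : \hat M^r \to \CC^{N+1}$ for the map $\bx \mapsto x_1 + \cdots + x_r$. When all $x_i$ are non-zero, the image of its differential is the column space of $J(\bp)$.

\begin{lemma} \label{lem:min}
Let $u \in \hat \rho_r(X)$ lie outside $\hat \rho_{r-1}(X) \cup \hat \epsilon_r(X)$. Then $u = \Sigma(\bx)$ for a real point $\bx$ at which the differential of $\Sigma$ has rank $m$.
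\end{lemma}

\begin{proof}
Put $\|\bx\|^2 = \sum \|x_i\|^2$, and let $2c > 0$ be the distance from $u$ to $\hat \rho_{r-1}(X)$. If $\bx$ is real and $\|\Sigma(\bx) - u\| \leq c$, then each $x_i$ has distance at least $c$ from the span of the others. So the $x_i$ are non-zero and
\begin{equation} \label{eq:delta}
1/\delta(\bp) \,=\, O(\|\bx\|).
\end{equation}
If $u = \Sigma(\bx)$, then $\theta(\bp) > 0$, since $u$ lies on no edge, and we are done.

Suppose that $u$ has no real preimage. Let $g(R)$ be the minimum of $\|\Sigma(\bx)-u\|$ on the compact set of real $\bx$ with $\|\bx\| \leq R$. Choose a semi-algebraic curve $\bx(R)$ of minimizers. It is analytic for large $R$. The function $g$ is positive and tends to zero, so there is a Puiseux expansion
$$ \Sigma(\bx(R)) - u \,=\, R^{-q} v + \hbox{lower order terms}, \qquad q > 0, \,\, v \neq 0. $$
Hence $g'(R) < 0$ for large $R$, which forces $\|\bx(R)\| = R$, and $R g'(R) \to 0$.

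By Lagrange's rule, the differential of $\|\Sigma - u\|$ at $\bx(R)$ is a multiple of that of $\|\bx\|$. Evaluating on $\bx'(R)$ shows that the multiplier is $g'(R)$. Let $e$ be the unit vector in the direction of $\Sigma(\bx(R)) - u$. For each column $z$ of $J(\bp)$ that belongs to $p_i$, we get $e^T z = g'(R) \, x_i^T z / R$. Thus $\|e^T J(\bp)\| = O(|g'(R)|)$.

The derivative of $\Sigma(\bx(R))$ lies in the column space of $J(\bp)$. By the Puiseux expansion, it becomes parallel to $e$ in the limit. So the projection of $e$ to that column space has norm tending to one. Now $\theta$ is either zero or the smallest non-zero singular value of $J(\bp)$, and therefore $\theta = O(|g'(R)|)$. With (\ref{eq:delta}) this yields $\theta/\delta = O(R|g'(R)|) \to 0$. A limit of the spans is then an edge through $u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove (a) and (d). Let $u$ and $\bx$ be as in Lemma~\ref{lem:min}. The rank of $\Sigma$ is constant near $\bx$. So $\Sigma$ maps a neighborhood of $\bx$ onto an $m$-dimensional complex manifold in $\hat \sigma_r(X)$, and the real points of that manifold near $u$ have real preimages. If $\hat\sigma_r(X)$ has only one branch at $u$, then it agrees with this manifold near $u$, and $u$ is interior to $\hat \rho_r(X)$. Hence
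\begin{equation} \label{eq:pointwise}
\partial \rho_r(X) \,\subseteq\, \epsilon_r(X) \cup \beta_r(X) \cup \rho_{r-1}(X).
\end{equation}
If $\sigma_r(X) \neq \PP^N$, then $\sigma_{r-1}(X)$ has codimension at least two in $\sigma_r(X)$, by Palatini's Lemma \cite{Ad}. This settles (a) in that case.

Let $\sigma_r(X) = \PP^N$. Every boundary point is a limit of points $u \in \hat \rho_r(X)$ that are nearest to some real $w \notin \hat \rho_r(X)$. These $u$ lie on the boundary. They avoid $\hat \rho_{r-1}(X)$, as observed in \cite[Theorem 2.3]{SS}: otherwise we could get closer to $w$ by adding a small vector of $\hat X_\RR$ that has positive inner product with $w-u$. By (\ref{eq:pointwise}) they lie in the closed set $\hat\epsilon_r(X)$, and so does their limit.

Under the hypothesis of (d), every real decomposition can be perturbed to one where $\Sigma$ is a submersion to the smooth locus of $\hat\sigma_r(X)$. Within the real smooth locus, $\rho_r(X)$ is thus the closure of its interior. Its boundary then separates every small ball around a boundary point, so it has local codimension one.
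\end{proof}

We close this section with two cases in which the edges have a simple description.

\begin{proposition} \label{prop:nondef}
Suppose $m = r(n+1)$. The edges are the ordinary edges together with all limits of spans of $r$ independent points that become dependent in the limit. In particular, $\sigma_{r-1}(X) \subseteq \tau_r(X) \subseteq \epsilon_r(X)$.
\end{proposition}

\begin{proof}
If $\delta$ does not tend to zero in (\ref{eq:edge}), then the edge is ordinary. Conversely, a limit plane with $\delta \to 0$ is attained at $s=0$ on a holomorphic arc in the model $C$, with $\delta \asymp |s|^k$ for some $k \geq 1$. The Smith normal form gives holomorphic vectors $c,v$ with $c(0) \neq 0$ and $Ec = s^k v$. Applying $s\frac{d}{ds} - k$ yields
$$ E(sc' - kc) + sE'c \,=\, s^{k+1} v'. $$
The left side is $J$ times a vector that is bounded away from zero. Since $J$ has at most $m$ columns, we get $\theta = O(|s|^{k+1})$.
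\end{proof}

\begin{corollary} \label{cor:two}
Let $X$ be smooth, of any defect, with second fundamental form ${\rm II}$. For $r=2$, the edges are the lines joining distinct points $p,q$ with $\dim \langle T_pX, T_qX \rangle < \dim \sigma_2(X)$, and the tangent lines at points $p$ in directions $v$ with
\begin{equation} \label{eq:flex}
{\rm rank}\ {\rm II}_p(v, \cdot) \,<\, \dim \sigma_2(X) - n .
\end{equation}
\end{corollary}

\begin{proof}
The lines of the first kind are the ordinary edges. Any other edge is spanned by a non-reduced limit scheme $Z$, given by some $(p,v)$. The linear forms singular along $Z$ form a space of codimension $n+1+{\rm rank}\,{\rm II}_p(v,\cdot)$, so Lemma \ref{lem:scheme} gives (\ref{eq:flex}). Conversely, let $q$ approach $p$ in the direction $v$. These forms satisfy $fJ(p,q) = O(\delta^2)$, so (\ref{eq:flex}) implies $\theta = O(\delta^2)$.
\end{proof}

For smooth non-defective $X$, condition (\ref{eq:flex}) always holds, and we recover (\ref{eq:SS}) with the additional term $\beta_2(X)$. For plane curves, (\ref{eq:flex}) selects the flex lines of \cite{BS}. For surfaces in $\PP^4$, it selects the lines in the asymptotic directions.

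\section{Rational Curves} \label{sec:curves}

We begin with two non-defective curves that violate (\ref{eq:SS}). They explain the roles of $M$ and $\beta_r(X)$ in Theorem \ref{thm:main}.

\begin{example}
Let $X \subset \PP^3$ be the cuspidal quartic $(u_0:u_2:u_3:u_4) = (1:t^2:t^3:t^4)$. If $u$ has real rank at most two, then $\det(u_{i+j})_{0 \leq i,j \leq 2} = 0$ for some real number $u_1$. This equation is quadratic in $u_1$, with discriminant
$$ 4 \, (u_2u_4 - u_3^2)(u_0u_4 - u_2^2). $$
So this product is non-negative on $\rho_2(X)$. It changes sign along the cone $u_2u_4 = u_3^2$, which is the join of $X$ with its cusp. General real points of that cone have real rank two, so the cone is a wall. Every line on it passes through the cusp and contains at most one other point of $X$. Hence the cone is not contained in $\tau(X) \cup \epsilon(X)$. Its lines are edges in our sense, because $\pi$ ramifies at the cusp.
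\end{example}

\begin{example}
Let $X \subset \PP^4$ be the projection of the rational normal quintic from a general real point $F \in \PP^5$. This curve is smooth and has one trisecant. The divisors of degree four on the quintic whose span contains $F$ form a net. A dimension count shows that the non-reduced members form a curve, and that finitely many members have the form $2D$. The latter give the ordinary edges.

The lines spanned by distinct divisors $D_1,D_2$ of degree two on $X$ can meet outside $X$ only if $D_1+D_2$ is in the net, and they do meet for members of the net. So the points on two such lines form a set of dimension at most two. Requiring one line to be tangent lowers this bound to one.

Choose $F$ so that the net has a member with $D_1$ a real pair and $D_2$ a conjugate pair. This is a non-empty open condition on $F$, and such members form a two-dimensional family. For a general one, neither line is an edge, and their intersection $u$ is not on $X$. Thus $u$ determines $D_1,D_2$ locally, and the points $u$ fill a surface in $\rho_2(X)$. The conjugate secants near $D_2$ fill a real threefold through $u$. Its general point lies on no other secant or tangent line, so it is outside $\rho_2(X)$. Our surface is therefore a wall. It lies in $\beta_2(X)$, and it is not contained in $\tau(X) \cup \epsilon(X)$.
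\end{example}

The next example proves the claim made in the Introduction.

\begin{example} \label{ex:sextic}
Let $X$ be the curve (\ref{eq:sextic}). It is the projection of the rational normal sextic from a point of border rank three, so it is smooth. Let $H$ be the $4 \times 4$ Hankel matrix of the sequence $(u_0, u_1+w, u_2,u_3,u_4,u_5, w)$. By apolarity, $u$ has real rank at most three if and only if, for some real $w$, the kernel of $H$ contains a binary cubic with three distinct real roots.

The determinant of $H$ is a cubic in $w$ with leading coefficient $-u_4$. At $u^* = (0,0,1,1,0,0)$ it equals $2w^2-w+1$, which has no real root. For $u$ near $u^*$ with $u_4 \neq 0$, there is thus exactly one real root $w$. It is large in absolute value and has the sign of $u_4$. The kernel of $H$ is then spanned by a vector $(k_0,k_1,1,k_3)$ with $k_1,k_3 = O(1/|w|)$ and $k_0 = -u_3/w + O(w^{-2})$. This cubic has discriminant $4u_3/w + O(w^{-2})$. We conclude that $\rho_3(X)$ is given by $u_4 \geq 0$ near $u^*$.

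The wall $u_4=0$ differs from the irreducible variety $\tau_3(X)$, which contains $X$. It meets $X$ only at $t = 0$ and $t = \infty$, so it is not a component of $\epsilon_3^\circ(X)$ either.
\end{example}

\begin{example}
Let $X$ be the rational normal curve of degree $d$, and $d < 2r \leq 2d$. An edge is the span of a divisor $k_1p_1 + \cdots + k_jp_j$ of degree $r$. By Lemma \ref{lem:scheme}, some non-zero form of degree $d$ vanishes on $\sum (k_i+1)p_i$, so $j \leq d-r$. These spans sweep out a variety of dimension at most $r-1+j$. Hence every wall has $j = d-r$, and it is dual to the locus of forms with root multiplicities $k_1+1,\ldots,k_j+1$. This recovers the inclusion proved in \cite{BrS}.
\end{example}

\section{The Tangential Join} \label{sec:join}

The variety $X$ is {\em $k$-very ample} if each of its subschemes of length at most $k+1$ is linearly independent. For instance, a Veronese variety of order $d$ is $d$-very ample. The curve in Example \ref{ex:sextic} is not $2$-very ample.

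\begin{theorem} \label{thm:tame}
Let $X$ be smooth of dimension $n$, and suppose that $n \leq 3$ or $r \leq 11$.
\begin{itemize}
\item[(a)] If $X$ is $(r-1)$-very ample and $\dim \sigma_r(X) = r(n+1)-1$, then $\epsilon_r(X) = \tau_r(X) \cup \epsilon_r^\circ(X)$. Hence $\,\dalg \rho_r(X) \subseteq \tau_r(X) \cup \epsilon^\circ_r(X) \cup \beta_r(X)$.
\item[(b)] If $X$ is $(2r-1)$-very ample, then $\,\dalg \rho_r(X) = \tau_r(X)$.
\end{itemize}
\end{theorem}

For $r=2$, part (b) contains the Veronese case of \cite[Theorem 4.3]{SS}. We call a finite scheme {\em simple} if it consists of one point of length two and otherwise of reduced points.

\begin{lemma} \label{lem:simple}
Let $Z$ be a finite Gorenstein subscheme of a smooth $n$-fold. Suppose that $n \leq 3$ or that $Z$ has length $k \leq 11$. Then $Z$ is smoothable. If $Z$ is not reduced, then it is a limit of simple schemes.
\end{lemma}

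\begin{proof}
We use throughout that the non-reduced fibers of a finite flat family are locally cut out by one equation, the discriminant.

Let $k \leq 11$. Gorenstein schemes of length at most $13$ are smoothable \cite{CJN}. Those of length $l \leq 11$ supported at a fixed point form a family of dimension $(l-1)(n-1)$ \cite{JK}. So the Gorenstein schemes of length $k$ with $j$ support points have dimension $kn-(k-j)$. The non-reduced locus in the smoothable component has pure dimension $kn-1$, and being Gorenstein is an open condition. Hence $j = k-1$ at the general point of each of its components through~$Z$.

For $n \leq 3$ we may assume that $Z$ is local. Then $Z = \varphi^{-1}(P)$ for a holomorphic germ $\varphi$ from $\CC^n$ to a vector space. For $n \leq 2$, the scheme $Z$ is a complete intersection and $P$ is the origin in $\CC^n$. For $n=3$, the structure theorem in \cite{BE} lets us take for $P$ the skew-symmetric matrices of a fixed odd size with corank at least three. In both cases $P$ is Cohen--Macaulay of codimension $n$, and its singular locus is empty or has codimension $10$ in the vector space.

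The schemes $(\varphi+\psi)^{-1}(P)$, for small polynomial maps $\psi$ of degree at most three, thus form a finite flat family. Such $\psi$ realize all $2$-jets at one point and all $1$-jets at two points. Hence each of the following events has codimension at least two in the space of $\psi$: meeting the singular locus of $P$, having a point of length at least three, having two non-reduced points. Likewise the general fiber is reduced. So the general fiber over each component of the discriminant hypersurface is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
In both parts the span $\langle Z \rangle$ depends continuously on the scheme $Z$ of length $r$. We claim that $\langle Z \rangle \subseteq \tau_r(X)$ if $Z$ is not reduced. Each $u \in \langle Z \rangle$ lies in the span of a Gorenstein subscheme $Z' \subseteq Z$ \cite[Lemma 2.3]{BB}. If $Z' \neq Z$, then Lemma \ref{lem:simple} gives $u \in \sigma_{r-1}(X) \subseteq \tau_r(X)$. If $Z'=Z$, then $Z$ is a limit of simple schemes, whose spans lie in $\tau_r(X)$. The claim follows. Together with Proposition \ref{prop:nondef} and Theorem \ref{thm:main}, it proves (a).

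In (b) we have $\langle Z \rangle \cap \langle Z' \rangle = \langle Z \cap Z' \rangle$ for all schemes of length $r$. Each $u \in \sigma_r(X) \backslash \tau_r(X)$ therefore lies in the span of a unique such scheme, and this scheme is reduced. It varies continuously with $u$, since the Hilbert scheme is compact. For real $u$ it is invariant under conjugation, so its number of real points is locally constant. This shows $\partial \rho_r(X) \subseteq \tau_r(X)$.

Conversely, let $Z_0$ be a real simple scheme with real support. Splitting its double point into two real points shows that $\langle Z_0 \rangle_\RR \subseteq \rho_r(X)$. We can also split it into a conjugate pair, to get a nearby scheme $Z_1$. Any point of $\rho_r(X)$ lies in the span of a scheme of length $r$ with real support. So $\rho_r(X)$ meets $\langle Z_1 \rangle$ only in the span of the $r-2$ real points of $Z_1$. It follows that $\langle Z_0 \rangle_\RR \subseteq \partial \rho_r(X)$. These spans are Zariski dense in $\tau_r(X)$.
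\end{proof}

\section{Tensors and their Walls} \label{sec:tensors}

Let $X$ be the Segre variety of rank one tensors of format $n_1 \times \cdots \times n_d$, or the Veronese variety of the symmetric ones when all $n_j$ are equal. We assume $d \geq 3$ and $n_j \geq r$ for all $j$. A general tensor of rank $r$ then has a unique decomposition, so one might expect $\tau_r(X)$ to be the only wall, as it is for $r=2$. This is false.

\begin{theorem} \label{thm:tensors}
The tangential join $\tau_r(X)$ is a wall. For $r \geq 2002$ it is not the only one. There are at least $r/2 - c$ walls that lie in $\epsilon_r(X)$ but not in $\tau_r(X) \cup \epsilon_r^\circ(X)$, where $c$ is an absolute constant.
\end{theorem}

Taking $d \geq 2r-1$, we see that the hypothesis on $n$ and $r$ cannot be dropped from either part of Theorem \ref{thm:tame}.

Let $S$ be a real polynomial ring in $\nu$ variables. For a linear functional $\phi$ on $S$, let $B_\phi$ be the quotient algebra of $S$ by the kernel of the bilinear form $\phi(gg')$. A {\em fold of length $k \geq 2$} is a real analytic family of functionals $\phi_{t,w}$, with $t$ near zero and $w$ in a ball of dimension $k(\nu+1)-1$, that has the following properties:
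\begin{itemize}
\item each algebra $B_\phi$ has dimension $k$, and the map $w \mapsto \phi_{0,w}$ is injective;
\item $B_\phi$ is $\RR^k$ for $t>0$, is local with residue field $\RR$ for $t=0$, and has a non-real point for $t<0$.
\end{itemize}
For example, with $t = s^2$ and $w_2 \neq 0$, a fold of length two in one variable is given by
\begin{equation} \label{eq:two}
g \,\,\mapsto\,\, w_1 \bigl(g(w_0+s) + g(w_0-s)\bigr) + w_2 \bigl(g(w_0+s) - g(w_0-s)\bigr)/s .
\end{equation}

\begin{lemma} \label{lem:fold}
A fold of length $k \leq r$ yields a wall $Y_k$ that lies in $\epsilon_r(X)$ but not in $\epsilon_r^\circ(X)$. Different lengths give different walls, and the fold (\ref{eq:two}) gives $\tau_r(X)$.
\end{lemma}

\begin{proof}
Add to $\phi$ variable non-zero multiples of the evaluations at $r-k$ further variable real points. After shrinking the parameter space, the algebra becomes $B = B_\phi \times \RR^{r-k}$, and at $t=0$ we have an injective family of functionals of dimension $r(\nu+1)-1$. For surjective linear maps $g_j : \RR^{n_j} \to B$, all equal in the Veronese case, define the tensor
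$$ T(v_1,\ldots,v_d) \,=\, \phi\bigl(g_1(v_1) \cdots g_d(v_d)\bigr). $$
For $t > 0$ it has real rank at most $r$. So $T \in \hat\rho_r(X)$ for $t \geq 0$, and $T \in \hat\sigma_r(X)$ for all $t$.

By a {\em pencil determinant} of a tensor we mean the binary form obtained as follows. Restrict the first two arguments to $r$-dimensional subspaces and the third to a two-dimensional one, fix the others, and take the $r \times r$-determinant. On $\hat\rho_r(X)$, every real pencil determinant is a product of real linear forms. For our $T$, a pencil determinant is a multiple of the determinant of multiplication by $\lambda b + \mu b'$ on $B$, and general $b,b' \in B$ occur. Hence $T \notin \hat\rho_r(X)$ for $t<0$. The tensors with $t=0$ therefore lie on the boundary. Let $\hat Y_k$ be their Zariski closure. It is irreducible.

We bound the fibers of this parametrization. The tensor $T$ determines $\ker g_j$, as the kernel of its $j$th flattening. Suppose we also know the element $1$ in each $\RR^{n_j}/\ker g_j \cong B$, and the $\nu$ variables in the first of these spaces. Inserting $1$ into slots of $T$ and testing against a third slot, we recover the identifications between these spaces, the product, and $\phi$. The variables then give back all parameters. So the fibers have dimension at most $r(\nu+d)$, or $r(\nu+1)$ in the Veronese case. The maps $g_j$ have $r \sum n_j$, respectively $rn_1$, parameters. In both cases $\dim \hat Y_k \geq r \dim \hat X - 1 \geq m-1$. Thus $Y_k$ is a wall. For the fold (\ref{eq:two}) it lies in $\tau_r(X)$, and so equals it.

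On $Y_k$, every non-zero pencil determinant has a root of multiplicity at least $k$, and some have no root of higher multiplicity. This distinguishes the $Y_k$. If a tensor has rank $r$ and all its $d$ flattenings have rank $r$, then some pencil determinant is squarefree. Hence our tensors with $t=0$, and general points of $Y_k$, have rank greater than $r$ and lie outside $\sigma_{r-1}(X)$. So $Y_k \subseteq \epsilon_r(X)$ by Lemma \ref{lem:min}, and $Y_k$ is not a component of $\epsilon_r^\circ(X)$.
\end{proof}

We shall construct long folds by shrinking a configuration of points to the origin. This is a standard source of smoothable algebras; see \cite{EV}, and \cite{St} for Gorenstein examples. The difficulty is that a real dilation keeps real points real. We therefore use a weighted dilation by $s$ and a symmetric configuration, so that the family depends only on $t = s^2$.

Fix $a \geq 10$. Let $A$ be obtained from $\{\alpha \in \mathbb{N}^a : |\alpha| \leq 4\}$ by deleting any set of $0/1$ vectors with $|\alpha|=4$ whose first ten coordinates vanish. We give the space $\RR^A$ of functions on $A$ the standard inner product. The monomials $x^\alpha$ with $\alpha \in A$ form a basis of $\RR^A$, since $A$ is an order ideal. In particular:
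\begin{equation} \label{eq:free}
\begin{matrix}
\hbox{a polynomial of degree at most four with no squarefree quartic term} \\
\hbox{is zero if it vanishes on $A$.}
\end{matrix}
\end{equation}
Let $P_j \subset \RR^A$ be the polynomials of degree at most $j$, and let $y_1,\ldots,y_b$ be a basis of $V = P_2^\perp$.

We encode $v \in \RR^A$ by the polynomial $\sum v(\alpha) z^\alpha$. Then $v \in V$ means that this polynomial vanishes to order three at $(1,\ldots,1)$. The elements $v_\gamma = \prod (z_i-1)^{\gamma_i}$, for $\gamma \in A$ with $|\gamma| \geq 3$, form a basis of $V$. Those with $\gamma$ in a coordinate subspace span all elements of $V$ supported on that subspace. For $\alpha \in A$, write $z^\alpha = z_i z_j z_k z_l$, allowing the factor $z_0 = 1$. For indices $p,q,s \in \{1,\ldots,10\}$ outside the support of $\alpha$, put
$$ v_\alpha^{pqs} \,=\, (z_i - z_p)(z_j - z_q)(z_k - z_s) z_l \,\in\, V. $$
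This function has value $1$ at $\alpha$. It is supported on the affine space $\alpha + \langle e_p-e_i, e_q-e_j, e_s-e_k \rangle$, where $e_0 = 0$.

Let $S = \RR[x_1,\ldots,x_a,y_1,\ldots,y_b]$, graded so that the $x_i$ have weight $2$ and the $y_j$ have weight $3$. Thus $S_3 = V$. Evaluation at the points $(\alpha, y(\alpha))$ maps $S$ to $\RR^A$. Given $\kappa, \xi_1,\ldots,\xi_a \in \RR^A$ and a linear map $\eta : V \to \RR^A$, we define a functional on $S$ by
\begin{equation} \label{eq:D}
g \,\,\mapsto\,\, \Bigl\langle \kappa g + \sum_i \xi_i \frac{\partial g}{\partial x_i} + \sum_j \eta(y_j) \frac{\partial g}{\partial y_j} \,,\, 1 \Bigr\rangle .
\end{equation}

\begin{lemma} \label{lem:rigid}
The triples $(\kappa,\xi,\eta)$ for which (\ref{eq:D}) vanishes in weights $0,2,4,6,8$ form a space of dimension at most $b(a+1)$. For the weights $3,5,7,9$ the dimension is at most $a+1$.
\end{lemma}

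\begin{proof}
{\em Even weights.} Taking $g = \ell v v'$ with $\ell \in P_1$ and $v,v' \in V$, we get
\begin{equation} \label{eq:even}
\bigl\langle (\kappa \ell + \xi \cdot \nabla \ell) v + \ell \eta(v), v' \bigr\rangle + \bigl\langle \ell v, \eta(v') \bigr\rangle \,=\, 0.
\end{equation}
The triples with $\kappa = 0$, $\xi = 0$ and $\eta(V) \subseteq P_1$ are solutions. We show that there are no others.

Let $v \in V$ be supported on an affine subspace $W$ of codimension at least two. If $\ell$ vanishes on $W$, then (\ref{eq:even}) says that $q_\ell = (\xi \cdot \nabla \ell) v + \ell \eta(v)$ lies in $P_2$. For two such forms we have $\ell' q_\ell = \ell q_{\ell'}$ on $A$, and hence as polynomials, by (\ref{eq:free}). So $q_\ell = \lambda \ell$ for some $\lambda \in P_1$ independent of $\ell$. Looking at points on $W$ and off $W$, we find that $\xi(\alpha)$ is parallel to $W$ whenever $v(\alpha) \neq 0$, and that $\eta(v) - \lambda$ is supported on $W$.

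After subtracting one of the known solutions, we may assume that each $\eta(v_\gamma)$ is supported on the smallest coordinate subspace $W_\gamma$ containing $\gamma$. If $W$ lies in a coordinate hyperplane $x_i = 0$, then $\eta(v)$ is supported on that hyperplane. So $x_i \lambda = 0$ on $A$, which gives $\lambda = 0$. For such $W$, the function $\eta(v)$ is therefore supported on $W$.

Fix $\gamma$ and $\alpha \in A \cap W_\gamma$. Take six distinct indices in $\{1,\ldots,10\}$ outside the support of $\gamma$, and use them to form two functions $v', v''$ of type $v_\alpha^{pqs}$. Their affine spaces $W',W''$ each involve at most seven coordinates, and any two of $W_\gamma, W', W''$ meet only at $\alpha$. The vector $\xi(\alpha)$ is parallel to both $W'$ and $W''$, so it is zero. Every $\alpha$ lies in some $W_\gamma$, so $\xi = 0$. Taking $g \in P_4 = \RR^A$ then gives $\kappa = 0$. Now (\ref{eq:even}) with $\ell = 1$ yields the following relations at $\alpha$:
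$$ \eta(v_\gamma) + v_\gamma \eta(v') \,=\, \eta(v_\gamma) + v_\gamma \eta(v'') \,=\, \eta(v') + \eta(v'') \,=\, 0 . $$
Hence $\eta(v_\gamma)(\alpha) = 0$, and so $\eta = 0$.

\smallskip
{\em Odd weights.} Put $\tilde \eta(v) = \eta(v) + \kappa v/3$. Taking $g = vv'v''$, we get
\begin{equation} \label{eq:odd}
\bigl\langle \tilde\eta(v) v' v'' + v \tilde\eta(v') v'' + v v' \tilde\eta(v''), 1 \bigr\rangle \,=\, 0.
\end{equation}
Fix $\gamma$ and $\alpha$. At least two indices $p \leq 10$ lie outside both supports. For these, let $v^p = v_\alpha^{ppp}$ and $c_p = \tilde\eta(v^p)(\alpha)$. The supports of $v_\gamma$ and the $v^p$ meet pairwise at most in $\alpha$. So (\ref{eq:odd}) gives
$$ \tilde\eta(v_\gamma)(\alpha) + v_\gamma(\alpha)(c_p + c_q) \,=\, 0 \qquad \hbox{for } p \neq q. $$
If $v_\gamma(\alpha) \neq 0$, then $\alpha \in W_\gamma$ and three indices $p,q,s$ are available. They satisfy $c_p+c_q+c_s = 0$ by (\ref{eq:odd}), and we add the three displayed relations. In either case $\tilde\eta(v_\gamma)(\alpha) = 0$. Thus $\eta(v) = -\kappa v/3$ for all $v$.

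Put $h = 2\kappa/3$. Taking $g = fv$ with $f \in P_3$ shows that $hf + \xi \cdot \nabla f \in P_2$. For $f = 1$ and $f = x_i$, this says that $h$ and $h_i = hx_i + \xi_i$ lie in $P_2$. For $f = x_i^2$ we get $x_i(2h_i - hx_i) \in P_2$. By (\ref{eq:free}), the polynomial $2h_i - hx_i$ has degree at most one, and hence so does $h$. For $f = x_i^3$ we get $x_i^2(3h_i - 2hx_i) \in P_2$. By (\ref{eq:free}) again, $3h_i - 2hx_i$ is constant. It follows that $hx_i$ has degree at most one, so $h$ is constant. These $a+1$ constants determine the triple.
\end{proof}

\begin{proposition} \label{prop:fold}
There is a fold of length $k = 2|A|$ in $\nu = a+b$ variables.
\end{proposition}

\begin{proof}
Consider the space of $k$ points in $\CC^\nu$ with masses, indexed by $A \times \{\pm\}$. It has dimension $k(\nu+1)$. Our base point $\zeta^0$ consists of the points $(\alpha, \pm y(\alpha))$ with masses $\pm \frac12$. These points are distinct, since $y(\alpha) \neq 0$. The involution $\iota$ that swaps the labels $\pm$ and negates all masses and all $y$-coordinates fixes $\zeta^0$. Let $\mu_j(\zeta)$ be the functional on $S_j$ given by integration against the configuration $\zeta$. Then $\mu_j \circ \iota = (-1)^{9-j} \mu_j$. Since $V \perp P_2$, we have $\mu_j(\zeta^0) = 0$ for $j \leq 8$.

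The map $(\mu_j)_{j \leq 7}$ is a submersion at $\zeta^0$. Indeed, suppose that a polynomial of weight at most $7$ is singular at all $k$ points. Then so are its even part $f(x) + q(y)$ and its odd part $\sum y_j q_j(x)$. Here $f$ has degree at most three, $q$ is a quadratic form, and the $q_j$ have degree at most two. The vectors $y(\alpha)$ span $\RR^b$, so $q = 0$. Then $f$ and the $q_j$ vanish by (\ref{eq:free}).

We complete $(\mu_j)_{j \leq 7}$ to local coordinates centered at $\zeta^0$, using real affine-linear functions $e$ that are even under $\iota$ and $o$ that are odd. For small $(s,c,e,o)$, let $\zeta(s)$ be the configuration with coordinates $\bigl( (s^{9-j}c_j)_{j \leq 7},\, e,\, so \bigr)$. Then $\zeta(-s) = \iota \zeta(s)$. Define $\phi$ by
$$ \phi|_{S_j} \,=\, s^{j-9} \mu_j(\zeta(s)) . $$
This is even in $s$. It equals $c_j$ for $j \leq 7$, and for $j = 8$ evenness rules out the possible simple pole. So $\phi$ is a real analytic function of $t = s^2$ and $(c,e,o)$.

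For $t \neq 0$, the functional $\phi$ is a combination, with non-zero coefficients, of evaluations at $k$ distinct points $(s^2x,s^3y)$, where $(x,y)$ is close to $(\alpha,\pm y(\alpha))$. These points are real for $t>0$ and non-real for $t<0$. At $t=0$, the functional vanishes in weights above $9$, so $B_\phi$ is local with residue field $\RR$. Its components in weights at most $7$, weight $8$ and weight $9$ are
\begin{equation} \label{eq:limit}
c, \qquad \partial_o \mu_8(0,e,0) \cdot o, \qquad \mu_9(0,e,0).
\end{equation}

Let $\phi^0 = \mu_9(\zeta^0)$ be the central member. We claim that the pairing $S_j \times S_{9-j} \to \RR$ given by $\phi^0$ has no kernel in $S_j$ for $j \leq 4$. A non-zero form in $x$ of degree at most two divides a cubic form. That cubic is not in $P_2$, so it pairs non-trivially with $V$. For $v \in S_3$ we have $\phi^0(v \, v_\alpha^{ppp} v_\alpha^{qqq}) = v(\alpha)$ when $p \neq q$. This proves the claim. Since $\dim S_{\leq 4} = |A|$, the algebra $B_{\phi^0}$ has dimension at least $k$. By semicontinuity, $\dim B_\phi = k$ for all small parameters.

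It remains to count parameters at $t=0$. By parity, $\partial_e \mu_8$ and $\partial_o \mu_9$ vanish at $\zeta^0$. So the differential of (\ref{eq:limit}) at the origin has the same kernel as that of $(\mu_j)_{j \leq 9}$ at $\zeta^0$. A tangent vector at $\zeta^0$ amounts to two functionals (\ref{eq:D}), one for each label $\pm$, after reflecting $y$ for the second. Their sum acts in even weights and their difference in odd weights. By Lemma~\ref{lem:rigid}, the differential of (\ref{eq:limit}) thus has rank at least $k(\nu+1) - (a+b+ab) - 1$.

We enlarge the family by the substitutions $(x,y) \mapsto (x+x',\, y+y'+Lx)$, which have $a+b+ab$ parameters. The derivatives of $\phi^0$ with respect to $L$, $x'$ and $y'$ live in weights $10$, $11$ and $12$, respectively. We check that they are independent. A non-zero constant vector field acts surjectively on $S$, so it does not annihilate $\phi^0$. Suppose that $L$ does, and view it as a map $V \to S_2$. Applying it to $qv^2$ gives $\langle q L(v), v \rangle = 0$ for all $q \in S_4$ and $v \in V$. By (\ref{eq:free}), a general $v$ induces a general functional on cubic forms in $x$. Such a functional does not vanish on all multiples of any non-zero linear form. Hence $L(v) = 0$ for general $v$, and $L = 0$.

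The enlarged family therefore has rank at least $k(\nu+1)-1$ at $t=0$. We restrict it to a small ball of that dimension on which it is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensors}]
The cardinality of $A$ can be any integer from $\binom{a+4}{4} - \binom{a-10}{4}$ to $\binom{a+4}{4}$. For $a = 10$ it is $1001$. Consecutive intervals overlap once $\binom{a-10}{4} \geq \binom{a+3}{3}$, which holds for all large $a$. So there are folds of length $2$, of length $2002$, and of every sufficiently large even length. The result follows from Lemma \ref{lem:fold}.
\end{proof}

\begin{remark}
Consider Veronese varieties of order $d \geq 2r-1$. By Theorems \ref{thm:tame} and \ref{thm:tensors}, the smallest $r$ for which some $\dalg \rho_r(X)$ differs from $\tau_r(X)$ lies between $12$ and $2002$. We do not know its value. We also do not know whether Theorem \ref{thm:tame} holds for fourfolds and all $r$.
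\end{remark}

\begin{small}
\begin{thebibliography}{99}

\bibitem{Ad} B.~{\AA}dlandsvik: {\em Joins and higher secant varieties}, Math. Scand. {\bf 61} (1987) 213--222.

\bibitem{BS} G.~Blekherman and R.~Sinn: {\em Real rank with respect to varieties}, Linear Algebra Appl. {\bf 505} (2016) 344--360.

\bibitem{BrS} M.~C.~Brambilla and G.~Staglian\`o: {\em Algebraic boundaries among typical ranks for real binary forms of arbitrary degree}, Found. Comput. Math. {\bf 21} (2021) 1003--1022.

\bibitem{BV} P.~Breiding and N.~Vannieuwenhoven: {\em The condition number of join decompositions}, SIAM J. Matrix Anal. Appl. {\bf 39} (2018) 287--309.

\bibitem{BE} D.~Buchsbaum and D.~Eisenbud: {\em Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. {\bf 99} (1977) 447--485.

\bibitem{BB} W.~Buczy\'nska and J.~Buczy\'nski: {\em Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. {\bf 23} (2014) 63--90.

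\bibitem{CJN} G.~Casnati, J.~Jelisiejew and R.~Notari: {\em Irreducibility of the Gorenstein loci of Hilbert schemes via ray families}, Algebra Number Theory {\bf 9} (2015) 1525--1570.

\bibitem{EV} D.~Erman and M.~Velasco: {\em A syzygetic approach to the smoothability of zero-dimensional schemes}, Adv. Math. {\bf 224} (2010) 1143--1166.

\bibitem{JK} J.~Jelisiejew and H.~Keneshlou: {\em On construction of $k$-regular maps to Grassmannians via algebras of socle dimension two}, {\tt arXiv:2112.14106}.

\bibitem{KOS} K.~Kurdyka, P.~Orro and S.~Simon: {\em Semialgebraic Sard theorem for generalized critical values}, J. Differential Geom. {\bf 56} (2000) 67--92.

\bibitem{MMSV} M.~Micha{\l}ek, H.~Moon, B.~Sturmfels and E.~Ventura: {\em Real rank geometry of ternary forms}, Ann. Mat. Pura Appl. {\bf 196} (2017) 1025--1054.

\bibitem{Rab} P.~Rabier: {\em Ehresmann fibrations and Palais--Smale conditions for morphisms of Finsler manifolds}, Ann. of Math. {\bf 146} (1997) 647--691.

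\bibitem{SS} A.~Seigal and B.~Sturmfels: {\em Real rank two geometry}, J. Algebra {\bf 484} (2017) 310--333, {\tt arXiv:1609.09245}.

\bibitem{St} J.~Stevens: {\em Non-smoothable curve singularities}, {\tt arXiv:2504.00854}.

\bibitem{Ven} E.~Ventura: {\em Real rank boundaries and loci of forms}, {\tt arXiv:1708.03078}.

\end{thebibliography}
\end{small}

\end{document}
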